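\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Two generators for the twist subgroup]{A short proof that the twist subgroup is generated by two elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K20, 20F38, 20F05}
\keywords{Mapping class groups, nonorientable surfaces, twist subgroup, generating sets, commutators}

\begin{abstract}
We give a short proof that the twist subgroup $\T_g$ of a closed nonorientable surface of genus $g$ is generated by two elements. The proof works for every $g\geq 9$, whatever its parity, and consists of three applications of one elementary lemma. A variation of it shows that $\T_g$ is generated by two commutators for every $g\geq 12$.
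\end{abstract}

\maketitle

\section{Introduction}

Write $N_g$ for the connected sum of $g$ projective planes and $\Mod(N_g)$ for its mapping class group. By the work of Lickorish~\cite{l1,l2}, the Dehn twists generate a subgroup of index two in $\Mod(N_g)$, and the crosscap slides lie outside it. This subgroup is the twist subgroup $\T_g$.

We are concerned with the number of elements needed to generate $\T_g$. For orientable surfaces, Wajnryb~\cite{w} showed that two mapping classes suffice. Generating sets of three torsion elements for $\T_g$ were found, in various ranges of $g$, by Du~\cite{du}, by Altun\"oz, Pamuk and Y{\i}ld{\i}z~\cite{apy1}, and by Le\'sniak and Szepietowski~\cite{ls}. Altun\"oz, Pamuk and Y{\i}ld{\i}z~\cite{apy} then proved that two elements generate $\T_g$ for odd $g\geq 27$ and for even $g\geq 42$; see also their survey~\cite{survey}. Their proof treats the two parities separately, and in each case a long sequence of conjugations leads back to a generating set from~\cite{apy1}. The whole group $\Mod(N_g)$ is now known to be generated by two elements for $g\geq 13$~\cite{apy2,ao}, but for a subgroup of index two this only gives three generators.

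Our purpose is to give a much shorter proof of the theorem of~\cite{apy}, which also covers smaller genera (see Theorem~\ref{ttwo}).

\begin{thma}
For every $g\geq 9$, the group $\T_g$ is generated by two elements, one of which has finite order.
\end{thma}

The number two is optimal, because $\T_g$ is not abelian. The proof starts from Omori's Dehn twist generators~\cite{om}, which are of three kinds. Our first generator $S$ is the product of the twists along a maximal chain, and the second is a product of three twists, one of each kind. Twists of the first two kinds satisfy the braid relation with their conjugates by $S$, whereas a twist of the third kind \emph{commutes} with its conjugate. This difference lets us take the second generator apart in three steps. Apart from Omori's theorem, we only need a few standard relations, and no curves have to be followed through pictures.

Baykur and Korkmaz~\cite{bk} showed that two commutators generate the mapping class group of a closed orientable surface of genus at least five. For $\T_g$ with $g$ large, it is shown in~\cite{apy} that two commutators suffice if $g\equiv 0,1 \pmod 4$, and three otherwise. Our argument removes the dependence on $g$ modulo $4$ (see Theorem~\ref{tcom}).

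\begin{thmb}
For every $g\geq 12$, the group $\T_g$ is generated by two commutators of elements of $\T_g$.
\end{thmb}

As observed in~\cite{apy}, such statements pass to the isometry group of the intersection form on $H_1(N_g;\mathbb{Z}_2)$, which is a quotient of $\T_g$~\cite{mp}.

\begin{cor}
The isometry group of $H_1(N_g;\mathbb{Z}_2)$ is generated by two elements if $g\geq 9$, and by two commutators if $g\geq 12$.
\end{cor}

Several of our tools are borrowed. The element $S$ is used to shift a chain of curves in~\cite{k1,sz,ls}. Lemma~\ref{lsplit} is an abstract form of a conjugation trick from~\cite{k2,bk}, which also drives the proofs in~\cite{apy}. The way we recognize commutators in Section~\ref{S4} follows~\cite{bk,apy}. Our contribution is the choice of generators, together with the commutation property described above. No result of~\cite{apy} or~\cite{apy1} is used.

\section{Background on mapping class groups}\label{S2}

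We assume $g\geq 9$ throughout, and compose mapping classes from right to left. Represent $N_g$ as a sphere with a row of crosscaps, numbered from $1$ to $g$. For $1\leq i\leq g-1$, let $a_i$ be the standard two-sided curve through the crosscaps $i$ and $i+1$, and let $U_i$ be the crosscap transposition exchanging these two crosscaps. Let $b$ be the standard curve through the first four crosscaps. The Dehn twists about $a_i$ and $b$ are denoted by $A_i$ and $B$. All directions are those of Paris and Szepietowski~\cite{ps}, who write $a_i,b,u_i$ for our $A_i,B,U_i$. The product $A_iU_i$ is a crosscap slide, so $U_i\notin\T_g$.

We call two elements $P,Q$ of a group \emph{braided} if $PQP=QPQ$, that is, if $(PQ)P(PQ)^{-1}=Q$. The following relations hold in $\Mod(N_g)$. They are (A1)--(A4), (B1), (C1a), (C2), (C3), (C5a) and (C7a) of~\cite[Section 3]{ps}.

\begin{itemize}
\item \textbf{Commutativity:} If $|i-j|\geq 2$, then each of $A_i,U_i$ commutes with each of $A_j,U_j$. The twist $B$ commutes with $A_i$ for $i\neq 4$ and with $U_i$ for $i\geq 5$.
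\item \textbf{Braid relations:} $A_i$ is braided with $A_{i+1}$, and $B$ is braided with $A_4$.
\item \textbf{Mixed relations:} For $1\leq i\leq g-2$,
\begin{align}
(A_iA_{i+1})\,U_i\,(A_iA_{i+1})^{-1}&=U_{i+1}^{-1},\label{m1}\\
U_iA_{i+1}U_i^{-1}=U_{i+1}^{-1}A_iU_{i+1},\qquad
U_{i+1}A_iU_{i+1}^{-1}&=U_i^{-1}A_{i+1}U_i.\label{m2}
\end{align}
\end{itemize}

Put
\[
S=A_1A_2\cdots A_{g-1},\qquad B'=SBS^{-1},
\]
and, for $1\leq i\leq g-2$,
\[
F_i=\begin{cases}
U_{i+1}^{-1}A_iU_{i+1}&\text{if $i$ is odd,}\\
U_{i+1}A_iU_{i+1}^{-1}&\text{if $i$ is even.}
\end{cases}
\]
We have $S^{2g}=1$ by~\cite[(E6)]{ps}. Geometrically, $F_i$ is the twist about a curve through the crosscaps $i$ and $i+2$. As $i$ increases, these curves pass alternately above and below the crosscap that they skip.

\begin{theorem}[Omori {\cite[Theorem 3.1]{om}}]\label{tom}
The group $\T_g$ is generated by $A_1,\ldots,A_{g-1}$, $B$ and $F_1$.
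\end{theorem}

Omori's last generator is the twist about the image of $a_2$ under the crosscap slide $A_1U_1$. By~\eqref{m2} this twist is $A_1F_1^{\pm1}A_1^{-1}$, so we may use $F_1$ instead.\footnote{The direction of the slide is immaterial. The opposite slide is $A_1U_1^{-1}$. The reflection of $N_g$ in the plane of the crosscaps commutes with each $A_i$ and inverts each $U_i$ \cite[(E3a), (E4a)]{ps}. It also permutes the two boundary curves of a neighbourhood of $a_1\cup a_2\cup a_3$, one of which is $b$, so by the chain relation it normalizes $\langle A_1,\ldots,A_{g-1},B\rangle$.}

The next lemma collects the consequences of the relations that we need.

\begin{lemma}\label{lrel}
The following hold.
\begin{enumerate}
\item $SA_iS^{-1}=A_{i+1}$ for $i\leq g-2$, and $SF_iS^{-1}=F_{i+1}$ for $i\leq g-3$.
\item $F_i$ commutes with $F_{i+1}$.
\item $B'$ is braided with $B$. It commutes with $A_2$ and $A_3$, and with $A_i$ and $U_i$ for $i\geq 6$.
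\item $F_4$ is braided with $B$, and $F_3$ is braided with $A_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The factors of $S$ to the right of $A_iA_{i+1}$ commute with $A_i$ and $U_i$, and those to its left commute with $A_{i+1}$ and $U_{i+1}$. So the braid relation and~\eqref{m1} give $SA_iS^{-1}=A_{i+1}$ and $SU_iS^{-1}=U_{i+1}^{-1}$. The claim about $F_i$ follows.

(2) The elements $F_1=U_2^{-1}A_1U_2$ and $F_2=U_2^{-1}A_3U_2$ commute, where the second expression comes from~\eqref{m2}. Now conjugate by powers of $S$.

(3) Since $B$ commutes with $A_5,\ldots,A_{g-1}$ and $A_4BA_4^{-1}=B^{-1}A_4B$, we have
\[
B'=(A_1A_2A_3B^{-1})\,A_4\,(A_1A_2A_3B^{-1})^{-1}.
\]
The conjugating element commutes with $B$, so $B'$ is braided with $B$. The same formula shows that $B'$ commutes with $A_i$ and $U_i$ for $i\geq 6$. As $B$ commutes with $A_1$ and $A_2$, part (1) shows that $B'$ commutes with $A_2$ and $A_3$.

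(4) The twist $F_4$ is the conjugate of $A_4$ by $U_5$, which commutes with $B$. The twist $F_3$ is the conjugate of $A_3$ by $U_4^{-1}$, which commutes with $A_2$.
\end{proof}

Every other commutation used below can be read off from the commutativity relations and part (3), because $F_i$ is a word in $A_i$ and $U_{i+1}$.

\section{Two generators for $\T_g$}\label{S3}

Each step of the proof is an application of the following lemma.

\begin{lemma}\label{lsplit}
Let $P$ and $Q$ be braided elements of a group, and let $V$ and $W$ commute with $P$, with $Q$ and with each other. A subgroup containing $P\cdot V$ and $Q\cdot W$ contains $VW^{-1}$ and $PQ^{-1}$.
\end{lemma}

\begin{proof}
Conjugating $PV$ by $(PV)(QW)$ gives $QV$, so the subgroup contains $QV$. Hence it contains $(QV)(QW)^{-1}=VW^{-1}$ and $(PV)(QV)^{-1}=PQ^{-1}$.
\end{proof}

When we apply the lemma, a dot marks the factorizations $P\cdot V$ and $Q\cdot W$.

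\begin{theorem}\label{ttwo}
For $g\geq 9$, the group $\T_g$ is generated by $S$ and $X=A_2BF_6^{-1}$.
\end{theorem}

\begin{proof}
Let $G$ be the subgroup of $\T_g$ generated by $S$ and $X$.

\smallskip
\noindent\underline{Step 1.} The subgroup $G$ contains
\[
X=(A_2B)\cdot F_6^{-1}\qquad\text{and}\qquad SXS^{-1}=(A_3B')\cdot F_7^{-1}.
\]
The braided pairs $A_2,A_3$ and $B,B'$ commute with one another, so $A_2B$ is braided with $A_3B'$. The twists $F_6$ and $F_7$ commute with both of these products and, by Lemma~\ref{lrel}(2), with each other. By Lemma~\ref{lsplit}, $G$ contains $F_6^{-1}F_7$, hence also its inverse $F_6F_7^{-1}$. Conjugating by powers of $S$, we get $F_iF_{i+1}^{-1}\in G$ for $i\leq 6$. Therefore
\[
F_4F_7^{-1}\in G\qquad\text{and}\qquad A_2BF_7^{-1}=X(F_6F_7^{-1})\in G.
\]

\smallskip
\noindent\underline{Step 2.} Write these two elements as
\[
B\cdot(A_2F_7^{-1})\qquad\text{and}\qquad F_4\cdot F_7^{-1}.
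\]
Here $B$ is braided with $F_4$, while $A_2$ and $F_7$ commute with $B$, with $F_4$ and with each other. Lemma~\ref{lsplit} gives $A_2=(A_2F_7^{-1})F_7\in G$. Conjugating by powers of $S$, we get $A_1,\ldots,A_{g-1}\in G$.

\smallskip
\noindent\underline{Step 3.} Now $G$ contains
\[
B\cdot F_7^{-1}\qquad\text{and}\qquad A_4\cdot 1.
\]
Here $B$ is braided with $A_4$, and $F_7$ commutes with both. Lemma~\ref{lsplit} gives $F_7\in G$. Thus $B\in G$ and $F_1=S^{-6}F_7S^{6}\in G$. By Theorem~\ref{tom}, $G=\T_g$.
\end{proof}

This proves Theorem A.

\begin{remark}
The commutativity, braid and mixed relations, as well as Omori's theorem, also hold for the surface of genus $g$ with one boundary component. The proof did not use the order of $S$, so the twist subgroup of that surface is likewise generated by two elements for $g\geq 9$.
\end{remark}

\section{Two commutator generators for $\T_g$}\label{S4}

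In this section $g\geq 12$. We adjust the generators of Theorem~\ref{ttwo} so that each is a product of an even number of twists. Put $k=\lfloor (g-1)/2\rfloor$ and
\[
R=A_1A_2\cdots A_{2k},\qquad Y=A_3B'F_7^{-1}A_{g-1}^{-1}.
\]
We need three more relations from~\cite[Section 3]{ps}, labelled there (E1), (A5) and (A6). First, for $2\leq n\leq g$ there is $\Delta_n\in\Mod(N_g)$, a half twist of the first $n$ crosscaps, with
\begin{equation}\label{delta}
\Delta_nA_i\Delta_n^{-1}=A_{n-i}^{-1}\qquad(1\leq i\leq n-1).
\end{equation}
The other two are
\begin{equation}\label{mat}
\begin{split}
(A_2A_3A_4B)^{10}&=(A_1A_2A_3A_4B)^{6},\\
(A_2\cdots A_6B)^{12}&=(A_1A_2\cdots A_6B)^{9}.
\end{split}
\end{equation}

\begin{proposition}\label{pcom}
Each of $R$ and $Y$ is a commutator of two elements of $\T_g$.
\end{proposition}

\begin{proof}
Suppose that $P\in\T_g$ commutes with $U_{g-1}$, and that $Q=\phi P^{-1}\phi^{-1}$ for some $\phi\in\Mod(N_g)$. Then
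\[
PQ=[P,\phi]=[P,\phi U_{g-1}],
\]
and one of $\phi$ and $\phi U_{g-1}$ lies in $\T_g$. So it suffices to write $R$ and $Y$ as such products $PQ$.

For $R$, take $P=A_1\cdots A_k$ and $Q=A_{k+1}\cdots A_{2k}$. By~\eqref{delta}, we may take $\phi=\Delta_{2k+1}$.

For $Y$, take $P=A_3B'$ and $Q=(A_{g-1}F_7)^{-1}$. Conjugation by $S$ takes $A_2B$ to $P$, and conjugation by $U_8^{-1}S^5$ takes $A_2A_{g-6}$ to $Q^{-1}$. The braid relations show that $B$ and $A_{g-6}$ are conjugate in $\langle B,A_4,\ldots,A_{g-1}\rangle$, and this group centralizes $A_2$. Hence $A_2B$ is conjugate to $A_2A_{g-6}$, and $Q$ is conjugate to $P^{-1}$.
\end{proof}

\begin{theorem}\label{tcom}
For $g\geq 12$, the group $\T_g$ is generated by the two commutators $R$ and $Y$.
\end{theorem}

\begin{proof}
Let $H$ be the subgroup generated by $R$ and $Y$. We have $R=S$ for odd $g$ and $R=SA_{g-1}^{-1}$ for even $g$. Hence conjugation by $R$ agrees with conjugation by $S$ on $A_1,\ldots,A_{g-3}$, $B$ and $F_1,\ldots,F_6$. The element $C=R^{-1}A_{g-1}R$ equals $A_{g-2}$ for odd $g$ and $A_{g-1}A_{g-2}A_{g-1}^{-1}$ for even $g$. In both cases $C$ is braided with $A_{g-1}$. Since $g-2\geq 10$, both $C$ and $A_{g-1}$ commute with $A_1,\ldots,A_6$, $B$, $B'$ and $F_1,\ldots,F_7$.

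\smallskip
\noindent\underline{Step 1.} Apply Lemma~\ref{lsplit} to
\[
R^{-1}YR=(A_2BC^{-1})\cdot F_6^{-1}\qquad\text{and}\qquad Y=(A_3B'A_{g-1}^{-1})\cdot F_7^{-1}.
\]
As in Theorem~\ref{ttwo}, we obtain $F_iF_{i+1}^{-1}\in H$ for $i\leq 6$. Hence $F_iF_7^{-1}\in H$ for $i\leq 7$, and $A_2BC^{-1}F_7^{-1}\in H$.

\smallskip
\noindent\underline{Step 2.} Apply the lemma to $B\cdot(A_2C^{-1}F_7^{-1})$ and $F_4\cdot F_7^{-1}$. This gives $A_2C^{-1}\in H$ and $BF_4^{-1}\in H$.

\smallskip
\noindent\underline{Step 3.} Apply the lemma to $A_2\cdot C^{-1}$ and $F_3\cdot F_7^{-1}$, using Lemma~\ref{lrel}(4). This gives $A_2F_3^{-1}\in H$. Conjugating by powers of $R$, we get $A_iF_{i+1}^{-1}\in H$ for $i\leq 6$.

\smallskip
The three steps show that $A_1,\ldots,A_6$, $B$ and $F_1,\ldots,F_7$ all lie in the coset $HC$. Let $K=\langle A_1,\ldots,A_6,B\rangle$. Since $C$ centralizes $K$, every element of $K$ can be multiplied by a power of $C$ to give an element of $H$. These powers cancel in commutators, so $[K,K]\subset H$.

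The group $K$ is perfect. Indeed, by the braid relations its seven generators have the same image $t$ in the abelianization, and~\eqref{mat} gives $10t=9t=0$. Thus $K\subset H$, and so $HC=HA_1=H$. It follows that $H$ contains $A_1$, $B$, $F_1$ and $C$. Conjugating by powers of $R$, we find that $H$ contains $A_1,\ldots,A_{g-2}$ and $A_{g-1}=RCR^{-1}$. By Theorem~\ref{tom}, $H=\T_g$.
\end{proof}

\end{document}
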